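\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Questions}[Theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the Classification of Strongly Reflexive Vector Spaces}
\author{Claude}
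\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A05, 46A11, 46A20}
\keywords{character group, nuclear vector space, strongly reflexive group, $k_\omega$--space, radial network, webbed space, $s$--numbers}

\begin{abstract}
We prove that a topological vector space with a countable radial network is strongly reflexive, in the sense of Pontryagin duality, if and only if it is a nuclear Fr\'echet space or the dual of one. The countability assumption holds for all webbed spaces, all Souslin spaces and all spaces with an $\omega^\omega$--base. On the way we show that a barrelled space of this class is nuclear if and only if its closed subgroups are dually closed. Under Jensen's principle $\diamondsuit$, the classification fails without the countability assumption.
\end{abstract}

\maketitle

\section{Introduction}

Pontryagin duality for locally compact abelian groups owes much of its usefulness to the fact that it passes to closed subgroups and to quotients. Banaszczyk's monograph \cite{Buch} showed that this feature survives in nuclear Fr\'echet spaces. The aim of this article is to find out in which other topological vector spaces it survives.

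Let us fix the terminology. The {\bf dual group} $G^\wedge$ of an abelian topological group $G$ consists of the continuous homomorphisms from $G$ into the circle group $\T$ and carries the compact--open topology. The group $G$ is {\bf reflexive} if the evaluation mapping $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism. It is {\bf strongly reflexive} if all closed subgroups and all Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive. A subgroup is {\bf dually closed} if it is an intersection of kernels of continuous characters. For a real topological vector space $E$, the mapping $f\mapsto e^{2\pi if}$ identifies the dual space $E'_{co}$, taken with the compact--open topology, with $E^\wedge$ (\cite{Smith}). The word ``reflexive'' will always refer to the additive group.

Two families of strongly reflexive spaces are provided by (17.3) in \cite{Buch} and (6.12) in \cite{Auss}:

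\begin{Theorem}[Banaszczyk, Au\ss enhofer]\label{known}
Complete metrizable nuclear groups and nuclear $k_\omega$--groups are strongly reflexive. In particular, so are nuclear Fr\'echet spaces and their duals.
\end{Theorem}

In the opposite direction, the following is known (\cite{BB} and (8.6) in \cite{Buch}):

\begin{Theorem}[M. and W. Banaszczyk]\label{BB}
Every closed subgroup of a nuclear space is dually closed. A metrizable locally convex space with this property is nuclear.
\end{Theorem}

So a strongly reflexive space is nuclear if it or its dual is metrizable. There are also individual counterexamples: the complete, reflexive, nuclear spaces $\R^\N\times\R^{(\N)}$ (Section 17 of \cite{Buch}) and $\R^{\mathfrak c}$ (\cite{AussZ}, \cite{FHS}) are not strongly reflexive. At the end of \cite{Auss}, Au\ss enhofer asks whether strong reflexivity forces a group to be nuclear, and whether it forces a group to be a $k$--space.

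We study both questions for topological vector spaces. Our only assumption is a weak countability property due to Banakh, K\k akol and Sch\"urz \cite{BKS}. A family $\mathcal N$ of subsets of $E$ is a {\bf radial network} if for every $x\in E$ and every $0$--neighborhood $U$ there are $N\in\mathcal N$ and $t\ne0$ with $tx\in N\subseteq U$. Countable radial networks exist in metrizable spaces, (DF)--spaces, (LF)--spaces, webbed spaces and Souslin spaces, and they are preserved by the usual countable constructions. Thus the customary spaces of test functions, distributions and analytic functions are all covered. In this class both questions have an affirmative answer, and the list in \ref{known} is complete:

\begin{quote}
{\it A topological vector space with a countable radial network is strongly reflexive if and only if it is a nuclear Fr\'echet space or the dual of a nuclear Fr\'echet space.}
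\end{quote}

This is part of \ref{Main}. It turns out that reflexivity of the Hausdorff quotient groups of $E$ alone is enough for the conclusion. Dichotomies between metrizable and $k_\omega$--spaces are known for {\it sequential} groups and spaces (\cite{BZ}, \cite{KS}). Here no property of this kind is assumed; it has to be derived from duality.

We proceed as follows. In section 2 we show that a reflexive space with a countable radial network either has a fundamental sequence of bounded sets or contains a {\it fan}, that is, a sequence of unbounded convex sets shrinking to $0$. Section 3 deals with the Chang numbers. They behave well under countable unions, and they control the Kolmogoroff numbers of two sets as well as those of their polars. This is used in section 4 to extend \ref{BB} to barrelled and to reflexive spaces with a countable radial network.

In section 5 we prove that if a reflexive space and its dual both contain fans, then $\R^\N\times\R^{(\N)}$ is a quotient of a closed subspace. So Banaszczyk's example is the only obstruction besides the failure of nuclearity. The classification is put together in section 6. In section 7 we use $\diamondsuit$ to construct a strongly reflexive space which is not a $k$--space. Hence the classification cannot be proved in ZFC for arbitrary spaces.

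\section{Reflexive spaces and radial networks}

In this section we collect the properties of reflexive spaces which will be needed, and we prove a dichotomy for spaces with a countable radial network.

\begin{Notation}
Topological vector spaces are real and Hausdorff, and $\N=\{1,2,\ldots\}$. A {\bf disc} is a nonempty symmetric convex set, and a {\bf barrel} is a closed absorbing disc. For a bounded disc $B\subseteq E$, we denote by $E_B$ the space $\lin B$ normed by the Minkowski functional of $B$. For $S\subseteq E$ we put
$$S^\circ:=\{f\in E':\ |f|\le1\mbox{ on }S\},\qquad S^\perp:=\{f\in E':\ f(S)\subseteq\Z\}.$$
For $S\subseteq E'$, the sets $S^\circ,S^\perp\subseteq E$ are defined in the same way. A subgroup $H$ of $E$ is dually closed if and only if $H=H^{\perp\perp}$. We write $D_i\downarrow0$ if $(D_i)$ is a decreasing sequence of closed discs and every $0$--neighborhood contains one of them.

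For a subset $S$ of a group $G$ we put $S^\triangleright:=\{\chi\in G^\wedge:\ {\rm Re}\,\chi\ge0\mbox{ on }S\}$. Recall that $U^\triangleright$ is compact and equicontinuous for every $0$--neighborhood $U$, and that $\alpha_G$ is continuous if and only if all compact subsets of $G^\wedge$ are equicontinuous.
\end{Notation}

Let $E$ be a reflexive topological vector space and $F:=E'_{co}$. Then $E=F'_{co}$. Hence both spaces are locally convex and reflexive, and their roles can be interchanged. In both of them, weakly bounded sets are bounded. The next lemma is standard.

\begin{Lemma}\label{basic}
Let $E$ be a reflexive space.
\begin{itemize}
\item[(i)] The series $\sum 2^{-n}x_n$ converges for every bounded sequence $(x_n)$. Consequently, $E_B$ is a Banach space for every closed bounded disc $B$, and $E$ is complete if it is metrizable.
\item[(ii)] If $(C_n)$ is a sequence of closed discs with $E=\bigcup_n\lin C_n$, then every bounded set is absorbed by some $C_n$.
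\end{itemize}
\end{Lemma}

\begin{proof}
(i) The set $K:=\{0\}\cup\{(2/3)^nx_n:\ n\in\N\}$ is compact. So $K^{\circ\circ}$ is the polar of a $0$--neighborhood of $E'_{co}$ and hence compact. The partial sums form a Cauchy sequence in $3K^{\circ\circ}$, so they converge. The other two assertions follow by passing from a Cauchy sequence to a subsequence $(z_n)$ for which $(2^n(z_{n+1}-z_n))$ lies in $B$, respectively is bounded.

(ii) Let $B$ be a closed bounded disc. By Baire's theorem, one of the closed discs $kC_n\cap E_B$ has an interior point in $E_B$. It is then a $0$--neighborhood of $E_B$.
\end{proof}

\begin{Examples}\label{Ex}
The following spaces have a countable radial network.
\begin{itemize}
\item[(i)] Metrizable spaces, and spaces with a countable network in the topological sense, such as Souslin spaces. This is clear.
\item[(ii)] Countable unions of bounded sets $B_n$, such as (DF)--spaces and $k_\omega$--spaces. Take the sets $m^{-1}B_n$.
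\item[(iii)] Locally convex spaces with an $\omega^\omega$--base (Section 5 of \cite{BKS}).
\item[(iv)] Webbed spaces in the sense of De Wilde \cite{DW}. Indeed, let $(C_{n_1\ldots n_k})$ be a web. For each $x$ there is a sequence $(n_k)$ with $x\in C_{n_1\ldots n_k}$ for all $k$. There are $\lambda_k>0$ such that $\sum\lambda_kx_k$ converges whenever $x_k\in C_{n_1\ldots n_k}$. So every $0$--neighborhood contains $\lambda_kC_{n_1\ldots n_k}$ for large $k$, and the sets $m^{-1}C_{n_1\ldots n_k}$ form a radial network.
\end{itemize}
The property obviously passes to subspaces, continuous linear images, countable products and countable locally convex direct sums.
\end{Examples}

\begin{Remark}\label{normal}
Let $\mathcal N$ be a countable radial network of a locally convex space. We may and shall assume that $\mathcal N$ consists of closed discs and is stable under finite intersections. Then for every $x$ there are $D_i\in\mathcal N$ with
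$$D_i\downarrow0\quad\mbox{and}\quad x\in\lin D_i\ \mbox{ for all }i.$$
To see this, enumerate the members of $\mathcal N$ whose span contains $x$ and intersect the first $i$ of them.
\end{Remark}

\begin{Definition}
A {\bf fan} is a sequence $D_i\downarrow0$ in which every $D_i$ is unbounded.
\end{Definition}

The model is the sequence of subspaces $R_n:=\{t\in\R^\N:\ t_i=0\mbox{ for }i<n\}$ of $\R^\N$. Part (ii) of the next proposition is a linear version of an argument used by Banakh and Zdomskyy \cite{BZ}.

\begin{Proposition}\label{dichotomy}
Let $E$ be a reflexive space with a countable radial network $\mathcal N$.
\begin{itemize}
\item[(i)] $E'_{co}$ has a countable radial network.
\item[(ii)] $E$ contains a fan or has a fundamental sequence of bounded sets.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Let $f\in E'$ and let $K\subseteq E$ be compact. The spans of those $N\in\mathcal N$ which are contained in $\{f\}^\circ$ cover $E$. By \ref{basic} (ii), $K\subseteq nN$ for one of them and some $n\in\N$. Then $n^{-1}f\in n^{-1}N^\circ\subseteq K^\circ$. So the sets $n^{-1}N^\circ$ form a radial network.

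(ii) If there is no fan, then by \ref{normal} the spans of the bounded members of $\mathcal N$ cover $E$. By \ref{basic} (ii), every bounded set is contained in an integer multiple of one of them.
\end{proof}

\section{A property of Chang numbers}

In this section $E$ is a locally convex space and $B_m$ is the euclidean unit ball of $\R^m$. The {\bf Kolmogoroff numbers} of two discs $X,Y$ are
$$d_n(X,Y):=\inf\{c>0:\ X\subseteq cY+M\mbox{ for a subspace }M\mbox{ with }\dim M<n\}.$$
The space $E$ is nuclear if and only if for every disc $U$ which is a $0$--neighborhood there is another such disc $W$ with $d_n(W,U)=O(1/n)$ (see (3.3) in \cite{Auss}). We work with a smaller sequence, which for operators is known as the sequence of Chang numbers (\cite{PietschEig}).

\begin{Definition}
For discs $X,Y\subseteq E$ we put
$$y_n(X,Y):=\sup_A d_n(AX,B_m)\qquad\mbox{and}\qquad\rho(X,Y):=\sup_n\sqrt n\;y_n(X,Y).$$
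Here $A$ runs through all continuous linear mappings $A:E\to\R^m$, $m\in\N$, with $AY\subseteq B_m$.
\end{Definition}

These numbers lie in $[0,\infty]$. They are increasing and positively homogeneous in $X$, and $y_n$ decreases with $n$. If $Y$ is closed, the Hahn--Banach theorem shows that $y_1(X,Y)\le1$ if and only if $X\subseteq Y$.

\begin{Lemma}\label{codim}
Let $f_1,\ldots,f_r\in E'$ be bounded on a disc $D$, and let $Z$ be the intersection of their kernels. Then $D\subseteq3^r(D\cap Z)+K$, where $K$ is a compact subset of a subspace of dimension at most $r$. In particular:
\begin{itemize}
\item[(i)] $y_{n+r}(D,Y)\le3^ry_n(D\cap Z,Y)$ for every disc $Y$.
\item[(ii)] Every $g\in E'$ which is unbounded on $D$ maps $D\cap Z$ onto $\R$.
\end{itemize}
\end{Lemma}

\begin{proof}
By induction it suffices to treat one functional $f$, which does not vanish on $D$. Choose $x_0\in D$ such that $|f|\le2|f(x_0)|$ on $D$. For $x\in D$ we have $t:=f(x)/f(x_0)\in[-2,2]$ and $x-tx_0\in3D\cap\ker f$.
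\end{proof}

\begin{Lemma}\label{properties}
\begin{itemize}
\item[(i)] For discs $X\subseteq Y\subseteq Z$ we have $y_{k+l-1}(X,Z)\le y_k(X,Y)\,y_l(Y,Z)$.
\item[(ii)] Let $Y$ be a closed disc and let $X_s$ ($s\in\N$) be discs with $\rho(X_s,Y)<\infty$. Then there is a closed disc $W\subseteq Y$ which absorbs every $X_s$ and satisfies $\rho(W,Y)\le1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $AZ\subseteq B_m$, $c>y_l(Y,Z)$ and $c'>y_k(X,Y)$. There is an orthogonal projection $P$ of $\R^m$ with $\dim\ker P<l$ and $PAY\subseteq cB_m$. The definition of $y_k(X,Y)$, applied to $c^{-1}PA$, gives a subspace $M$ with $\dim M<k$ and $PAX\subseteq cc'B_m+M$. Hence $AX\subseteq cc'B_m+M+\ker P$.

(ii) After scaling we have $\rho(X_s,Y)\le2^{-s}$. Let $W$ be the closed convex hull of $\bigcup_sX_s$. Fix $n$ and a mapping $A$ with $AY\subseteq B_m$. For $k_s:=\lfloor4^{-s}n\rfloor+1$ we have
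$$d_{k_s}(AX_s,B_m)\le2^{-s}k_s^{-1/2}<n^{-1/2}.$$
So $AX_s\subseteq n^{-1/2}B_m+M_s$ for a subspace $M_s$ with $\dim M_s\le4^{-s}n$. The sum $M$ of these subspaces has dimension at most $n/3<n$. The set $n^{-1/2}B_m+M$ is closed and convex, so it contains $AW$. Thus $y_n(W,Y)\le n^{-1/2}$. The case $n=1$ gives $W\subseteq Y$.
\end{proof}

The following estimate is obtained by the determinant method which is customary in the theory of $s$--numbers (cf.\ \cite{PietschEig}).

\begin{Theorem}\label{estimate}
For closed discs $X\subseteq Y$ in $E$ and $n\in\N$ we have
$$\max\{d_{2n}(X,Y),\ d_{2n}(Y^\circ,X^\circ)\}\le2\sqrt{n\,y_n(X,Y)}.$$
\end{Theorem}

\begin{proof}
We first note that $C+M$ is closed if $C$ is a closed disc and $M$ is a finite--dimensional subspace. By induction we may assume $M=\R u$. If $C^\circ$ vanishes at $u$, then $C+M=C$ by the bipolar theorem. Otherwise, the coefficients $t_\iota$ of a convergent net $c_\iota+t_\iota u$ with $c_\iota\in C$ are eventually bounded, and we pass to a subnet along which they converge.

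Let $0<d<d_{2n}(X,Y)$. For $k=1,\ldots,2n$ we choose $x_k\in X$ outside the closed disc $dY+\lin\{x_l:\ l<k\}$. The Hahn--Banach theorem yields $f_k\in Y^\circ$ with $f_k(x_k)>d$ and $f_k(x_l)=0$ for $l<k$. If $0<d<d_{2n}(Y^\circ,X^\circ)$, we argue in the same way in the weak dual of $E$ and use $X^{\circ\circ}=X$. In either case we obtain $x_l\in X$ and $f_k\in Y^\circ$ with
$$\det(f_k(x_l))_{k,l\le2n}>d^{2n}.$$

The mapping $A:=(2n)^{-1/2}(f_1,\ldots,f_{2n})$ sends $Y$ into $B_{2n}$. Let $c>y_n(X,Y)$. There is an $n$--dimensional subspace $M$ of $\R^{2n}$ with $\dist(Ax_l,M)\le c$ for all $l$. Let $S$ be the identity on $M$ and multiplication by $1/c$ on its orthogonal complement. Then $|SAx_l|\le\sqrt2$, and Hadamard's inequality gives $c^{-n}(2n)^{-n}d^{2n}<2^n$. So $d^2<4nc$.
\end{proof}

\section{A characterization of nuclear spaces by their subgroups}

In this section we extend \ref{BB} beyond metrizable spaces. The idea of assembling a subgroup which is not dually closed from finite--dimensional lattices comes from \cite{BB}. Lattices which have short generators and nevertheless leave large holes are also used in \cite{Ban93}. We apply these ideas to sequences $D_i\downarrow0$ which need not consist of neighborhoods, and we then produce a neighborhood by means of \ref{properties} (ii).

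\begin{Lemma}\label{hole}
Let $u_1,\ldots,u_n\in\R^m$ satisfy $\dist(u_k,\lin\{u_l:\ l<k\})>9/\sqrt n$ for all $k$, and let $L$ be the group they generate. Then $\dist(z,L)>1$ for some $z\in\frac12L$.
\end{Lemma}

\begin{proof}
We may assume $m=n$. If the assertion fails, then $\frac12L\subseteq L+B_n$. By iteration, $2^{-j}L\subseteq L+2B_n$ for all $j$. Since $L+2B_n$ is closed, it equals $\R^n$. This leads to the contradiction
$$(9/\sqrt n)^n<|\det(u_1,\ldots,u_n)|\le\vol(2B_n)\le2^n(2\pi e/n)^{n/2}<(9/\sqrt n)^n.$$
\end{proof}

\begin{Proposition}\label{key}
Let $E$ be a locally convex space in which every closed subgroup is dually closed. Let $D_i\downarrow0$, and let $U$ be a closed disc which is a $0$--neighborhood. Then $\rho(D_i,U)<\infty$ for some $i$.
\end{Proposition}

\begin{proof}
Suppose that $\rho(D_i,U)=\infty$ for all $i$. We may assume $D_1\subseteq U$. Let $p$ be the Minkowski functional of $U$. Since $U\ne E$, there is $a\in E$ with $p(a)=1$. Put $V_0:=\R a$ and $\Phi_0:=\emptyset$. For $i\in\N$ we construct a finite set $\Phi_i$ with $\Phi_{i-1}\subseteq\Phi_i\subseteq U^\circ$, a group $L_i$ generated by finitely many elements of $D_i$, its span $V_i$, and a point $z_i\in\frac12L_i$ such that
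\begin{gather}
p\le2\max_{f\in\Phi_i}|f|\ \mbox{ on }V_0+\cdots+V_{i-1},\qquad f(V_i)=\{0\}\ \mbox{ for }f\in\Phi_i,\label{c1}\\
p(z_i+l)>1\quad\mbox{for all }l\in L_i.\label{c2}
\end{gather}

We have $p=\sup_{f\in U^\circ}|f|$. Since $V_0+\cdots+V_{i-1}$ is finite--dimensional, compactness yields a finite set $\Phi_i\supseteq\Phi_{i-1}$ with the first property in \eqref{c1}. Let $Z$ be the intersection of the kernels of its elements. All numbers $y_n(D_i,U)$ are at most $1$, so \ref{codim} (i) implies $\rho(D_i\cap Z,U)=\infty$. Hence there are $n\in\N$ and $A:E\to\R^m$ with
$$AU\subseteq B_m\quad\mbox{and}\quad d_n(A(D_i\cap Z),B_m)>9/\sqrt n.$$
So we can choose successively $x_1,\ldots,x_n\in D_i\cap Z$ such that the vectors $Ax_k$ satisfy the hypothesis of \ref{hole}. Let $L_i$ be the group generated by $x_1,\ldots,x_n$. Since $|Ax|\le p(x)$, \ref{hole} provides $z_i$. This completes the construction.

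Consider a finite sum $x=\sum_{i\ge0}v_i$ with $v_i\in V_i$. The elements of $\Phi_i$ vanish on $V_j$ for all $j\ge i$. So \eqref{c1} gives $p(v_0+\cdots+v_{i-1})\le2p(x)$ for all $i$, and therefore
\begin{equation}\label{c3}
p(v_i)\le4p(x)\quad\mbox{for all }i\ge0.
\end{equation}

Let $H$ be the group generated by all $L_i$ and all points $a+z_i$. For $h\in H$ there are $k_i\in\Z$ and $l_i\in L_i$, almost all zero, such that
$$h-a=\Big(\sum_ik_i-1\Big)a+\sum_i(k_iz_i+l_i).$$
If all $k_i$ are even, the first summand has seminorm at least $1$. If some $k_i$ is odd, then $p(k_iz_i+l_i)>1$ by \eqref{c2}. In both cases $p(h-a)\ge1/4$ by \eqref{c3}. Thus $a\notin\overline H$.

Now let $f\in H^\perp$. For large $i$ we have $|f|<1$ on $D_i$. Then $f$ vanishes on the generators of $L_i$, hence at $z_i$, and $f(a)=f(a+z_i)\in\Z$. So $a\in H^{\perp\perp}$ and $\overline H$ is not dually closed, a contradiction.
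\end{proof}

\begin{Corollary}\label{keybarrel}
If the space $E$ in \ref{key} is reflexive, then the conclusion holds for every barrel $Y$ in place of $U$.
\end{Corollary}

\begin{proof}
Otherwise there are $n_i\in\N$ and continuous linear mappings $A_i:E\to\R^{m_i}$ with
$$A_iY\subseteq B_{m_i}\quad\mbox{and}\quad\sqrt{n_i}\;d_{n_i}(A_iD_i,B_{m_i})>i^2.$$
The functionals $x\mapsto u\cdot A_ix$ with $u\in B_{m_i}$ form a compact subset $K_i$ of $Y^\circ$. Since $Y^\circ$ is bounded in $E'_{co}$, the set $K:=\bigcup_ii^{-1}K_i$ is compact. So $U:=K^\circ$ is a $0$--neighborhood, and $A_iU\subseteq iB_{m_i}$. It follows that $\rho(D_j,U)\ge\rho(D_i,U)\ge i$ for all $i\ge j$. This contradicts \ref{key}.
\end{proof}

\begin{Theorem}\label{nuclear}
Let $E$ be a locally convex space with a countable radial network which is barrelled or reflexive. Then $E$ is nuclear if and only if every closed subgroup of $E$ is dually closed. If these conditions hold, then $E$ is barrelled.
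\end{Theorem}

\begin{proof}
In view of \ref{BB}, we have to show that $E$ is nuclear and barrelled if its closed subgroups are dually closed. Let $Y$ be a barrel. By \ref{normal}, \ref{key} and \ref{keybarrel}, the spans of those members $N$ of the network for which $\rho(N,Y)<\infty$ cover $E$. So \ref{properties} (ii) yields a barrel $Y_1\subseteq Y$ with $\rho(Y_1,Y)\le1$.

Performing this step six times and using \ref{properties} (i), we find a barrel $W\subseteq Y$ with $y_{6n}(W,Y)\le n^{-3}$ for all $n$. By \ref{estimate},
\begin{equation}\label{decay}
d_{12n}(W,Y)\le5/n\quad\mbox{and}\quad d_{12n}(Y^\circ,W^\circ)\le5/n.
\end{equation}
If $E$ is barrelled, the first inequality shows that $E$ is nuclear.

If $E$ is reflexive, we put $F:=E'_{co}$. The closed disc $W^\circ$ is bounded, so $F_{W^\circ}$ is a Banach space by \ref{basic} (i). The set $Y^\circ\subseteq W^\circ$ is closed in it, and totally bounded by the second inequality in \eqref{decay}. Hence $Y^\circ$ is compact in $F$, and $Y=Y^{\circ\circ}$ is a $0$--neighborhood. So $E$ is barrelled, and the previous case applies.
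\end{proof}

\begin{Remark}
Some assumption like barrelledness is needed. Endow $\R^{(\N)}$ with the topology generated by the euclidean norm and all linear functionals. This space is not nuclear, and it has a countable radial network by \ref{Ex} (ii). Its closed subgroups are closed in the direct sum topology, which is nuclear and has the same dual. So they are dually closed.
\end{Remark}

\section{A property of reflexive spaces containing fans}

In this section $E$ is a reflexive space and $F:=E'_{co}$; no network is required. We show that $E$ cannot be strongly reflexive if both $E$ and $F$ contain fans. We begin with a variant of Eidelheit's theorem \cite{Eid}.

\begin{Lemma}\label{Eidelheit}
Every fan in $E$ has a subsequence $(D_n)$ for which there is a continuous linear mapping $a:E\to\R^\N$ with $a(D_n)\supseteq R_n$ for all $n$.
\end{Lemma}

\begin{proof}
On every member of the fan some continuous functional is unbounded, and every continuous functional is bounded on some member. So, after passing to a subsequence, there are $a_i\in F$ such that $a_i$ is unbounded on $D_i$ and bounded on $D_{i+1}$. Put $a:=(a_i)$. By \ref{codim} (ii), $a_i$ maps $C_i:=D_i\cap\bigcap_{k<i}\ker a_k$ onto $\R$.

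Given $t\in R_n$, we choose recursively $x_i\in C_i$ for $i\ge n$ such that $a_i(\sum_{k=n}^i2^{-k}x_k)=t_i$. Since $x_k\to0$, the series $x:=\sum_{k\ge n}2^{-k}x_k$ converges by \ref{basic} (i). Its sum lies in $D_n$ and satisfies $a(x)=t$.
\end{proof}

\begin{Lemma}\label{orthogonal}
If $E$ and $F$ contain fans, then there are fans $(D_i)$ in $E$ and $(D_i')$ in $F$ such that $f(x)=0$ for all $x\in D_1$ and $f\in D_1'$.
\end{Lemma}

\begin{proof}
We start with arbitrary fans $(C_i)$ in $E$ and $(C_i')$ in $F$. If $x_i\in C_i$ and $f_i\in C_i'$, then $(f_i)$ tends to $0$ uniformly on the compact set $\{0\}\cup\{x_i:\ i\in\N\}$, so $f_i(x_i)\to0$. Hence $C_i'\subseteq C_i^\circ$ for some $i$, and we may assume that this holds for $i=1$.

Choose $g_i\in F$ unbounded on $C_i$ and $v_i\in E$ unbounded on $C_i'$. Let $(i_n)$ be a sequence in $\N$ which takes every value infinitely often. Applying \ref{codim} (ii) alternately in $E$ and in $F$, we find $x_n\in C_{i_n}$ and $f_n\in C'_{i_n}$ with
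$$g_{i_n}(x_n)=n,\quad f_k(x_n)=0\ \ (k<n),\qquad f_n(v_{i_n})=n,\quad f_n(x_k)=0\ \ (k\le n).$$
Let $D_i\subseteq C_i$ and $D_i'\subseteq C_i'$ be the closed discs generated by $\{x_n:\ i_n\ge i\}$ and by $\{f_n:\ i_n\ge i\}$. They are unbounded, and they annihilate each other.
\end{proof}

\begin{Theorem}\label{subquotient}
If $E$ and $F$ contain fans, then there are a closed subspace $L$ of $E$ and a continuous, open, linear surjection $T:L\to\R^\N\times\R^{(\N)}$.
\end{Theorem}

\begin{proof}
Take fans as in \ref{orthogonal} and apply \ref{Eidelheit} to both. We obtain $a:E\to\R^\N$ and vectors $w_k\in E$ such that, with $w(f):=(f(w_k))_{k\in\N}$,
$$a(D_n)\supseteq R_n\quad\mbox{and}\quad w(D_n')\supseteq R_n\quad\mbox{for all }n.$$
Put $Z:=\lin D_1$, $Z':=\lin D_1'$ and
$$L:=\{x\in E:\ f(x)=0\mbox{ for all }f\in Z'\cap\ker w\}.$$
This closed subspace contains $Z$ and all $w_k$. Choose $b_k\in D_k'$ such that $w(b_k)$ is the $k$--th unit vector.

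Let $(s_k)$ be any real sequence. There are $f_k\in D_k'$ with $w(f_k)=s_kw(b_k)$, and then $f_k=s_kb_k$ on $L$. Since $f_k\to0$ in $F$, the sequence $(f_k)$ is equicontinuous. So $(s_kb_k)$ is equicontinuous on $L$, whatever $(s_k)$ is. It follows that $b(x):=(b_k(x))_{k\in\N}$ has finite support for every $x\in L$. Moreover, $b:L\to\R^{(\N)}$ is continuous, because the sets $\{u:\ |s_ku_k|\le1\mbox{ for all }k\}$ form a basis of $0$--neighborhoods of $\R^{(\N)}$.

The mapping $\sigma:\R^{(\N)}\to L$, $u\mapsto\sum u_kw_k$, is continuous. We have $b\sigma={\rm id}$ and $b(Z)=\{0\}$. We define a continuous linear mapping by
$$Tx:=\big(a(x-\sigma bx),\ bx\big).$$
Then $T(z+\sigma u)=(a(z),u)$ for $z\in Z$ and $u\in\R^{(\N)}$. Since $a(Z)=\R^\N$, $T$ is surjective.

Let $U$ be a disc which is a $0$--neighborhood in $E$. The disc $a(U\cap Z)$ is absorbing and contains some $R_n$, so it is a $0$--neighborhood in $\R^\N$. Since $T(2U\cap L)\supseteq a(U\cap Z)\times\sigma^{-1}(U)$, the mapping $T$ is open.
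\end{proof}

It remains to transfer Banaszczyk's counterexample from $\R^\N\times\R^{(\N)}$ to $E$. We give the argument in full, since we need a subgroup and a quotient of $E$ itself.

\begin{Proposition}\label{bad}
If $E$ and $F$ contain fans, then $E$ has a closed subgroup $H$ such that neither $H$ nor $E/H$ is reflexive.
\end{Proposition}

\begin{proof}
We regard $X:=\R^\N\times\R^{(\N)}$ as the space of those sequences $((t_i,u_i))_{i\in\N}$ in $\R^2$ for which almost all $u_i$ vanish. Let $T:L\to X$ be as in \ref{subquotient}. Consider the lattice
$$\Lambda:=\{(p+q\sqrt2,\ p-q\sqrt2):\ p,q\in\Z\}$$
and the closed subgroups $H_0:=X\cap\Lambda^\N$ and $H:=T^{-1}(H_0)$. The mapping $T:H\to H_0$ is open, and $T$ identifies the closed subgroup $L/H$ of $E/H$ with $X/H_0$.

Let $\chi_i$ be the continuous character of $H_0$ which takes the value $(-1)^p$ if the $i$--th term is $(p+q\sqrt2,p-q\sqrt2)$. On a compact subset of $X$ we have $u_i=0$ for all large $i$, and in $\Lambda$ this forces $p=q=0$. Hence $\chi_i\circ T\to1$ in $H^\wedge$. If $\alpha_H$ were continuous, this sequence would be equicontinuous. Then all $\chi_i$ would be trivial on one $0$--neighborhood of $H_0$. But every $0$--neighborhood of $X$ contains, for some $i$ and some $\eps>0$, all sequences supported at $i$ with $|u_i|<\eps$. Since $|p-q\sqrt2|<\eps$ has a solution with $p$ odd, this is a contradiction. So $H$ is not reflexive.

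Let $S_i$ be the image in $X/H_0$ of the sequences supported at $i$. It is a continuous image of $\R^2/\Lambda$, hence a compact subgroup, and the image of the line $u_i=0$ is dense in it. So every closed $0$--neighborhood of $X/H_0$ contains almost all $S_i$, and $S:=\bigcup_iS_i$ is compact. It generates a dense subgroup of $X/H_0=L/H$. A character of $E/H$ which belongs to $S^\triangleright$ is trivial on every $S_i$ and hence on $L/H$. Therefore $\alpha_{E/H}$ maps $L/H$ into the compact set $S^{\triangleright\triangleright}$.

If $E/H$ were reflexive, $X/H_0$ would thus be compact. The canonical mapping $X/H_0\to(\R^2/\Lambda)^\N$ is continuous and has dense range, so it would be surjective. However, the constant sequence with terms $(0,\frac12)+\Lambda$ is not in its range.
\end{proof}

\section{Strongly reflexive vector spaces}

In this section we combine the preceding results to obtain the classification.

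\begin{Theorem}\label{Main}
For a topological vector space $E$ with a countable radial network, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $E$ is strongly reflexive.
\item[(ii)] Every Hausdorff quotient group of $E$ is reflexive.
\item[(iii)] Every closed subgroup of $E$ is reflexive and dually closed.
\item[(iv)] $E$ is a complete nuclear locally convex space and a $k$--space.
\item[(v)] $E$ is a nuclear Fr\'echet space or the dual of a nuclear Fr\'echet space.
\end{itemize}
\end{Theorem}

\begin{proof}
The implication (v)$\Rightarrow$(i) is \ref{known}, and (i)$\Rightarrow$(ii) is trivial. The dual of a nuclear Fr\'echet space is a complete nuclear $k_\omega$--space ((1.3) and (6.2) in \cite{Auss}), which gives (v)$\Rightarrow$(iv).

Assume (iv). A closed subgroup $H$ is dually closed by \ref{BB}. As $H$ is a complete nuclear group, $\alpha_H$ is an open isomorphism ((21.5) in \cite{Diss}). As $H$ is a $k$--space, $\alpha_H$ is continuous ((6.4) in \cite{Auss}). This proves (iii).

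It remains to derive (v) from either (ii) or (iii). Under both assumptions $E$ is reflexive and its closed subgroups are dually closed. By \ref{nuclear}, $E$ is nuclear and barrelled. By \ref{bad}, one of the spaces $E$ and $F:=E'_{co}$ contains no fan. By \ref{dichotomy}, this space has a fundamental sequence of bounded sets.

Suppose that $F$ has such a sequence. Since $E$ is barrelled, the polars of its members form a basis of $0$--neighborhoods. So $E$ is metrizable, and it is complete by \ref{basic} (i).

Suppose that $E$ has such a sequence. Being barrelled, $E$ is then a (DF)--space. A nuclear (DF)--space is dual nuclear ((4.3.3) and (4.1.6) in \cite{PietschNuc}). That is, its strong dual is nuclear, and every bounded disc $B$ lies in a closed bounded disc $B'$ such that the inclusion $E_B\to E_{B'}$ is nuclear. Since $E_{B'}$ is a Banach space, $B$ is relatively compact. Hence $F$ is the strong dual of $E$. It is nuclear and metrizable, and complete by \ref{basic} (i). As $E=F'_{co}$, (v) follows.
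\end{proof}

The last part of the proof also shows the following.

\begin{Corollary}\label{Cor}
Let $E$ be a reflexive nuclear space with a countable radial network which is neither metrizable nor a (DF)--space. Then $\R^\N\times\R^{(\N)}$ is a quotient of a closed subspace of $E$, and $E$ has a closed subgroup $H$ such that neither $H$ nor $E/H$ is reflexive.
\end{Corollary}

\begin{Examples}
Corollary \ref{Cor} applies to the spaces $\mathcal D(\Omega)$ and $\mathcal D'(\Omega)$, to the space of real analytic functions on $\R$, and to the space $\mathcal O_M$ of multipliers of the Schwartz space. All of them are webbed nuclear Montel spaces, and Montel spaces are reflexive.
\end{Examples}

\section{A strongly reflexive space which is not a $k$--space}

In this section we show that the network in \ref{Main} cannot simply be omitted. We assume Jensen's principle $\diamondsuit$, which is consistent with ZFC and implies the continuum hypothesis (see \cite{Kunen}). As in K\=omura's construction of an incomplete Montel space \cite{Kom}, the two sides of a dual pair are enlarged in turn. The additional difficulty is to control all closed subgroups.

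A {\bf pairing} consists of two vector spaces $E,F$ and a possibly degenerate bilinear form $\langle\cdot,\cdot\rangle$ on $E\times F$. The sets $S^\perp$ are defined by integrality, as before. Two subsets $H$ and $A$, one from each side, are called {\bf tight} if the form takes only integer values between $A^\perp$ and $H^\perp$. If $F$ has countable dimension, its algebraic dual $F^*$ is a Polish group under pointwise convergence. We denote by $j:E\to F^*$ the canonical mapping, and by $\|t\|$ the distance of $t\in\R$ from $\Z$.

\begin{Lemma}\label{generic}
Let $E,F$ be a pairing of spaces of countable dimension, and let $H\subseteq E$ and $A\subseteq F$ be tight. Let $P$ be the closure in $F^*$ of $j(S)$, where $S$ is a subgroup of $E$. For $\xi\in P$, extend the form to $(E\oplus\R e)\times F$ by $\langle e,\cdot\rangle:=\xi$. Then $H$ and $A$ remain tight for all $\xi$ outside a meagre subset of $P$.
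\end{Lemma}

\begin{proof}
Tightness is lost if and only if there are $k\in\N$ and $(t,x,f)\in\R\times E\times H^\perp$ with
$$t\xi(g)+\langle x,g\rangle\in\Z\ \mbox{ for all }g\in A\qquad\mbox{and}\qquad\|t\xi(f)+\langle x,f\rangle\|\ge1/k.$$
If we fix $k$ and restrict $(t,x,f)$ to a compact subset of a finite--dimensional subspace of $\R\times E\times F$, this condition defines a closed set of $\xi$. Countably many of these closed sets cover all exceptional $\xi$. None of them contains a point $j(s)$ with $s\in S$, since $ts+x$ and $f$ would then violate tightness in the original pairing. So they are nowhere dense in $P$.
\end{proof}

\begin{Proposition}\label{construction}
Assume $\diamondsuit$. There is a separated dual pair $E,F$ of infinite--dimensional spaces with the following property. If $H$ is a closed subgroup of $E$ or of $F$, taken with the weak topology, then every pointwise compact set of continuous characters of $H$ is equicontinuous.
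\end{Proposition}

\begin{proof}
Let $E$ and $F$ be disjoint vector spaces with bases $(e_\alpha)_{\alpha<\omega_1}$ and $(f_\alpha)_{\alpha<\omega_1}$. Let $E_\alpha$ and $F_\alpha$ be spanned by the basis vectors of index less than $\alpha$. The set $E\cup F$ has cardinality $\aleph_1$, so it is the union of a continuous increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of countable sets. By $\diamondsuit$ there are $H_\alpha,A_\alpha,G_\alpha\subseteq M_\alpha$ such that, for all $H,A,G\subseteq E\cup F$, the equation
\begin{equation}\label{guess}
(H\cap M_\alpha,\ A\cap M_\alpha,\ G\cap M_\alpha)=(H_\alpha,A_\alpha,G_\alpha)
\end{equation}
holds for a stationary set of $\alpha$.

\smallskip
{\it The construction.} We define the form on $E_\alpha\times F_\alpha$ by recursion on $\alpha\ge\omega$. We start with $\langle e_m,f_n\rangle:=\delta_{mn}$ and take unions at limit ordinals. Call $\alpha$ {\it active} if $H_\alpha$ is a subgroup of $E_\alpha$, if $A_\alpha,G_\alpha\subseteq F_\alpha$, and if $H_\alpha$ and $A_\alpha$ are tight in the pairing $E_\alpha,F_\alpha$. Call $\alpha$ active also if the same holds with $E$ and $F$ interchanged. We arrange that, for every active $\alpha$, the sets $H_\alpha$ and $A_\alpha$ remain tight at all later stages. This requirement passes to limit ordinals, since a violation involves only two vectors.

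If $\alpha$ is not active, we extend the form to $E_{\alpha+1}\times F_{\alpha+1}$ by zero, which does not affect tightness. Let $\alpha$ be active, say with $H_\alpha\subseteq E_\alpha$; the other case is symmetric. Let $P_\alpha$ be the closure of $j(H_\alpha)$ in $F_\alpha^*$. For finite $Q\subseteq H_\alpha$ and $k\in\N$ put
\begin{align*}
G_\alpha(Q,k)&:=\{g-g':\ g,g'\in G_\alpha,\ \|\langle q,g-g'\rangle\|<1/k\mbox{ for all }q\in Q\},\\
P_\alpha(Q,k)&:=\{\xi\in P_\alpha:\ \|\xi(g)\|\le1/8\mbox{ for all }g\in G_\alpha(Q,k)\}.
\end{align*}
The countably many sets $P_\alpha(Q,k)$ are closed in $P_\alpha$. By \ref{generic} and Baire's theorem, there is $\xi_\alpha\in P_\alpha$ with two properties:
\begin{itemize}
\item[(a)] The definition $\langle e_\alpha,\cdot\rangle:=\xi_\alpha$ on $F_\alpha$ keeps $H_\beta$ and $A_\beta$ tight for all active $\beta\le\alpha$.
\item[(b)] $\xi_\alpha$ lies in no set $P_\alpha(Q,k)$ which is nowhere dense in $P_\alpha$.
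\end{itemize}
We adopt this definition and let $f_\alpha$ vanish on $E_{\alpha+1}$.

\smallskip
{\it The verification.} The required dual pair is obtained by factoring out the two kernels of the form. Both spaces remain infinite--dimensional. Weak topologies are nuclear, so closed subgroups are dually closed and their continuous characters extend ((8.6) and (8.3) in \cite{Buch}). By symmetry it therefore suffices to consider a subgroup $H=H^{\perp\perp}$ of $E$ and a set $G\subseteq F$ such that
$$K:=\{e^{2\pi i\langle\cdot,g\rangle}|_H:\ g\in G\}$$
is compact in $\T^H$. We have to show that $K$ is equicontinuous for $\sigma(E,F)$.

Put $A:=H^\perp$, so that $H=A^\perp$. Each $E_\beta$ and each $F_\beta$ is a countable union of finite--dimensional spaces, hence hereditarily Lindel\"of in the weak topology. So there are countable sets $A(\beta)\subseteq A$ and $H(\beta)\subseteq H$ with
$$A(\beta)^\perp\cap E_\beta=H\cap E_\beta\quad\mbox{and}\quad H(\beta)^\perp\cap F_\beta=A\cap F_\beta.$$
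There is a closed unbounded set of limit ordinals $\alpha$ such that $M_\alpha\subseteq E_\alpha\cup F_\alpha$, the set $H\cap M_\alpha$ is a group, and $A(\beta)\cup H(\beta)\subseteq M_\alpha$ for all $\beta<\alpha$. Unboundedly many of them also satisfy \eqref{guess}; call these {\it good}.

For good $\alpha$ we have $A_\alpha^\perp\cap E_\alpha\subseteq H$ and $H_\alpha^\perp\cap F_\alpha\subseteq A$. So $\alpha$ is active, and $H_\alpha$ and $A_\alpha$ are tight in the final pairing $E,F$. This gives $H\subseteq A_\alpha^\perp\subseteq H_\alpha^{\perp\perp}\subseteq H$, that is,
\begin{equation}\label{separable}
H=A_\alpha^\perp=H_\alpha^{\perp\perp}.
\end{equation}
In particular, the countable group $H_\alpha$ is dense in $H$. So the topology and the uniformity of the compact set $K$ are those of pointwise convergence on $H_\alpha$. Hence $K$ is metrizable and separable. We may therefore fix a good $\alpha$ so large that the characters given by $G_\alpha$ are dense in $K$.

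Since $\xi_\alpha\in P_\alpha$, it takes integer values on $A_\alpha$. So $e_\alpha\in H$ by \eqref{separable}. Evaluation at $e_\alpha$ is thus uniformly continuous on $K$, and consequently $\xi_\alpha\in P_\alpha(Q,k)$ for some $Q$ and $k$. By (b), this set has an interior point, so $P_\alpha(Q,k)-P_\alpha(Q,k)$ is a $0$--neighborhood in $P_\alpha$. The canonical mapping $H\to F_\alpha^*$ is continuous and takes its values in $P_\alpha$. Hence there is a $0$--neighborhood $U$ in $H$ with
$$\|\langle x,g\rangle\|\le1/4\quad\mbox{for all }x\in U\mbox{ and }g\in G_\alpha(Q,k).$$
Since $\T^Q$ is totally bounded, $G_\alpha$ is covered by finitely many translates of $G_\alpha(Q,k)$. So a dense subset of $K$ is covered by finitely many translates of $U^\triangleright$. These are pointwise closed and equicontinuous, and therefore $K$ is equicontinuous.
\end{proof}

\begin{Theorem}\label{example}
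Assume $\diamondsuit$. There is a strongly reflexive locally convex space which is not a $k$--space. In particular, it is neither a Fr\'echet space nor the dual of one.
\end{Theorem}

\begin{proof}
Let $E$ and $F$ be as in \ref{construction}, endowed with their weak topologies. Taking $H=E$ and $H=F$, we see that compact subsets of either space are equicontinuous on the other one, and hence lie in finite--dimensional subspaces. So $E'_{co}=F$ and $F'_{co}=E$. Any norm on $E$ is continuous on compact sets, but it is not weakly continuous. Thus $E$ is not a $k$--space.

Let $H$ be a closed subgroup of $E$. The groups $H$ and $F/H^\perp$ are nuclear and hence locally quasi--convex ((7.5) and (8.5) in \cite{Buch}). This means that they have a basis of $0$--neighborhoods $O$ such that every point outside $O$ is sent to the open left half plane by an element of $O^\triangleright$.

Restriction gives a continuous bijection $r:F/H^\perp\to H^\wedge$, and the continuous characters of $F/H^\perp$ are the elements of $H^{\perp\perp}=H$. Let $O$ be a neighborhood in $F/H^\perp$ of the kind just described. Then $C:=O^\triangleright\subseteq H$ is the polar of a $0$--neighborhood of $F$, so it is compact in $E$. Since $r(O)=C^\triangleright$, the mapping $r$ is a topological isomorphism.

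It follows that $\alpha_H$ is bijective. It is open because $H$ is locally quasi--convex, and it is continuous by \ref{construction}. So $H$ is reflexive, and so is its dual $F/H^\perp$. Every closed subgroup of $F$ is of the form $H^\perp$. Interchanging $E$ and $F$ completes the proof.
\end{proof}

The space in \ref{example} is nuclear. So our results leave the following open.

\begin{Questions}
Is there a strongly reflexive locally convex space which is not nuclear? By \ref{Main}, it could not have a countable radial network.

Can a space as in \ref{example} be constructed in ZFC?
\end{Questions}

\end{document}
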